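\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\calL}{\mathcal{L}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bdy}{\partial}
\newcommand{\cover}[1]{{\widetilde{#1}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\veer}{\operatorname{\mathsf{V}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\newtheorem*{restateTame}{Theorem~\ref{Thm:Tame}}
\newtheorem*{restateLoom}{Theorem~\ref{Thm:Loom}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{case*}{Case}

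\title{From loom spaces to tame manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a three-manifold with a (possibly infinite) locally veering triangulation is tame whenever its fundamental group is finitely generated.
Schleimer and Segerman showed that the triangulation induced by a loom space has realisation $\RR^3$.
We deduce an equivariant form of their theorem: every finitely generated, torsion-free group of loom automorphisms that preserves the orientation of the realisation acts, up to topological conjugacy, as a Kleinian group on $\HH^3$.
\end{abstract}

\maketitle

\section{Introduction}

An open three-manifold is \emph{tame} if it is homeomorphic to the interior of a compact one.
A tame manifold has finitely generated fundamental group.
Whitehead's contractible manifold shows that the converse is false.
It remains false for manifolds covered by $\RR^3$, even when the group is infinite cyclic~\cite{ScottTucker89}.
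Marden conjectured that it is true for hyperbolic manifolds; this was proved by Agol~\cite{Agol04} and by Calegari and Gabai~\cite{CalegariGabai06}.

Veering triangulations, introduced by Agol~\cite{Agol11}, give a combinatorial source of open three-manifolds.
Building on a construction of Gu\'eritaud~\cite{Gueritaud16}, Schleimer and Segerman~\cite{SS24} attach a locally veering triangulation $\veer(\calL)$ to each \emph{loom space} $\calL$; this is a plane with a pair of foliations, modelled on the drilled leaf space of a pseudo-Anosov flow.
Their main theorem says that the realisation $|\veer(\calL)|$ is homeomorphic to $\RR^3$.
The group $\Aut(\calL)$ acts on the realisation.
However, their homeomorphism comes from an exhaustion by balls, and it gives no information about this action.

Our aim is to identify the action of a finitely generated subgroup.
To do so we prove the analogue of Marden's conjecture for veering triangulations.

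\subsection{This paper}

In Section~\ref{Sec:Veering} we recall the local combinatorics of veering triangulations.
In Section~\ref{Sec:Spines} we pass to the dual spine $X$ and assign curvatures to two-complexes mapping to $X$.
In Section~\ref{Sec:Sheets} we describe the parts of such a complex where the curvature vanishes.

Section~\ref{Sec:Tether} contains the main estimate, the \emph{tether lemma} (Lemma~\ref{Lem:Tether}).
It concerns finite complexes that are homotopy equivalent to $X$ and have almost no free faces.
Roughly, such a complex cannot wander away from a fixed compact part of $X$ and then return to it.
In Section~\ref{Sec:Generation} we combine this with a folding argument to show that deleting finitely many two-cells from $X$ preserves finite generation of the fundamental group.
In Section~\ref{Sec:Tame} we deduce the following.

\begin{restateTame}
Suppose that $M$ is a connected three-manifold with a locally veering triangulation, finite or infinite.
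Suppose that $\pi_1(M)$ is finitely generated.
Then $M$ is tame.
So is the complement in $M$ of any finite set of edges.
\end{restateTame}

We assume no bound on the degrees of edges and nothing about the cusps.
When $M$ is orientable we also show that it is hyperbolic (Theorem~\ref{Thm:Hyperbolic}).
For loom spaces this gives the following.

\begin{restateLoom}
Suppose that $\calL$ is a loom space.
Suppose that $G < \Aut(\calL)$ is finitely generated and torsion-free.
Then $|\veer(\calL)|/G$ is a tame three-manifold.
If $G$ preserves the orientation of $|\veer(\calL)|$, then there is a homeomorphism $|\veer(\calL)| \to \HH^3$ conjugating $G$ to a discrete group of isometries.
\end{restateLoom}

The main theorem of~\cite{SS24} is the case where $G$ is trivial.
We use that case only to know that $|\veer(\calL)|$ is simply connected.

\subsection{Related work}

Frankel, Schleimer, and Segerman~\cite{FSS} prove that $\veer$ is an equivalence of categories.
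Baik, Jung, and Kim~\cite{BJK} use loom spaces to show that groups preserving a \emph{veering pair} of laminations are fundamental groups of irreducible three-orbifolds.
They prove hyperbolicity for cofinite actions.
They expect this hypothesis to be unnecessary, and note that geometrisation does not apply without it.
Barthelm\'e, Fenley, and Mann~\cite{BFM} show that a group of loom automorphisms, preserving an oriented foliation, is the fundamental group of a three-manifold with an expansive flow; they also show that its $\ZZ^2$ subgroups fix cusps.
Mann and Taylor~\cite{MannTaylor} give a compactness criterion for manifolds built in this way from bifoliated planes.

For a finitely generated group, such atoroidality results allow one to hyperbolise a compact core.
This describes the abstract group, but not the ends of the quotient, and so not the action.
Controlling the ends is the new content of our theorems.

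Finite veering triangulations have hyperbolic realisations, by Hodgson, Rubinstein, Segerman, and Tillmann~\cite{HRST11}.
So for covers of finite triangulations the tameness of $M$ follows from~\cite{Agol04, CalegariGabai06}.
In general there is no metric to which those theorems could be applied; indeed veering triangulations need not be geometric~\cite{HIS16}.
We do not use the tameness theorem for hyperbolic manifolds.

\subsection{Sources of the techniques}

The ladders and the angles of Section~\ref{Sec:Veering} are due to Futer and Gu\'eritaud~\cite{FG13}.
Area arguments for angled spines go back to Casson and Lackenby~\cite{Lackenby00}.
Bounding the number of curved vertices of an immersed complex by its Euler characteristic is Wise's method of sectional curvature~\cite{Wise04}.
Folds are due to Stallings~\cite{Stallings83}.
The subcomplexes $X_K$ of Section~\ref{Sec:Generation} imitate the end reductions of Brin and Thickstun~\cite{BrinThickstun87}, which are also used in~\cite{CalegariGabai06}.
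Our folding argument takes the place of the interpolation of surfaces used in the hyperbolic setting by Souto~\cite{Souto05}.

\section{Veering triangulations}
\label{Sec:Veering}

\subsection{Definitions}

We follow the conventions of~\cite[Section~5]{SS24}.
An ideal triangulation $\calV$ of $M$ may have infinitely many tetrahedra, but each edge has only finitely many models.
In a \emph{taut} triangulation each model tetrahedron has a chosen pair of opposite edges, its \emph{diagonals}, and each edge has exactly two diagonal models.
If $M$ is oriented, then $\calV$ is \emph{veering} if its edges are coloured red and blue so that, at each model vertex, we see in anticlockwise order a diagonal, a blue edge, and a red edge.
A taut triangulation is \emph{locally veering} if such a colouring exists on the model neighbourhood of each edge.
This passes to covers and to quotients by free actions.
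For orientable $M$ it is equivalent to being veering~\cite[Section~5.1]{SS24}.

Until Section~\ref{Sec:Tame} we assume that $M$ is connected and oriented and that $\calV$ is veering.
When we list the cells in a tetrahedron, or about an edge, we always mean models.
The material in this section is in~\cite{FG13} for finite triangulations; we give proofs to make clear that finiteness is not needed.

\subsection{Blocks}

Each face has two edges of one colour, which we take as the colour of the face.
They meet at the \emph{apex} of the face.
In either adjacent tetrahedron, a face has the colour of the diagonal it contains.
A tetrahedron is a \emph{toggle} if its diagonals have different colours.
Otherwise it is a red or blue \emph{fan}.
The two blue edges of a red fan, and the two red edges of a blue fan, are its \emph{minority edges}.

\begin{lemma}
\label{Lem:Blocks}
Suppose that $r$ is a red edge, with ends $a$ and $b$.
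Exactly four of the faces about $r$ are red, and their apexes alternate between $a$ and $b$.
They divide the tetrahedra about $r$ into four \emph{blocks}.
Each block is a single toggle, a single red fan, or a pair of toggles with zero or more blue fans between them.
The same holds with the colours exchanged.
\end{lemma}

\begin{proof}
Walk about $r$ anticlockwise, as seen from $a$.
By the veering condition, the face by which we leave a tetrahedron has a second red edge at $a$ exactly when $r$ is a diagonal of that tetrahedron.
Seen from $b$ our walk is clockwise.
So the face by which we enter has a second red edge at $b$ exactly when $r$ is a diagonal.
This gives the four red faces.
A tetrahedron with faces of both colours is a toggle.
If both of its faces at $r$ are blue, then they contain different diagonals, and so it is a blue fan.
\end{proof}

\begin{definition}
\label{Def:Angles}
Suppose that $r$ is an edge of a tetrahedron $t$.
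The \emph{angle} $\theta$ of $t$ at $r$ is $\pi/4$ times the number of faces of $t$ that contain $r$ and have the same colour as $r$.
\end{definition}

Opposite edges have equal angles.
A toggle has angles $(\pi/2, \pi/4, \pi/4)$.
A fan has angles $(\pi/2, \pi/2, 0)$, with the zero at the minority edges.
Each block has total angle $\pi/2$, so each edge has total angle $2\pi$.
These are the angles produced by the first deformation in~\cite[Section~4]{FG13}, with parameter $\pi/8$.

\subsection{Ladders}

Let $N$ be the manifold obtained by truncating all tetrahedra; we identify $M$ with its interior.
A \emph{cusp link} is a component $P$ of $\bdy N$.
It is tiled by \emph{cusp triangles}, which inherit angles.
The vertices of $P$ are ends of edges of $\calV$, so they are coloured.
An edge of $P$ is a \emph{rung} if its ends have different colours.
Otherwise it cuts off the apex of a face and we call it a \emph{pole edge}.

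By Lemma~\ref{Lem:Blocks} there are exactly two pole edges at each vertex of $P$, with angle $\pi$ on each side.
So the pole edges form disjoint lines and circles, the \emph{poles}.
Each cusp triangle has one pole edge and two rungs.
A maximal chain of triangles glued along rungs is a \emph{ladder}.
The \emph{turning} of an oriented edge loop in $P$ is the sum, over its vertices, of $\pi$ minus the angle on its left.

\begin{lemma}
\label{Lem:Ladders}
Suppose that $P$ is a cusp link.
\begin{enumerate}
\item
\label{Itm:Types}
$P$ is a torus, an annulus, or a plane.
In a plane there are infinitely many ladders and all are strips.
In an annulus the ladders form a finite cycle of strips or a bi-infinite chain of compact annuli.
\item
\label{Itm:Run}
Following a ladder from a fan triangle, in either direction, we pivot about the end of a minority edge until we reach a toggle triangle.
\item
\label{Itm:Turning}
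If $P$ is an annulus, then every neighbourhood of either end contains an essential simple edge loop with zero turning.
\end{enumerate}
\end{lemma}

\begin{proof}
A ladder cannot pivot forever about one vertex.
So it is a strip or an annulus, with a red pole on one side and a blue pole on the other.
Since $P$ is orientable, (\ref{Itm:Types}) follows.
Both rungs of a fan triangle meet the end of a minority edge, so (\ref{Itm:Run}) follows from Lemma~\ref{Lem:Blocks}.

If the poles are circles then they give the loops in (\ref{Itm:Turning}).
Suppose that they are lines.
Call a rung \emph{blue} if it lies in a blue face.
At a blue vertex there is one blue rung on each side of the pole, at angle $\pi/2$ to it.
At a red vertex, by the proof of Lemma~\ref{Lem:Blocks}, every blue rung lies at angle $\pi/4$ anticlockwise from a pole edge.
Choose one blue rung in each ladder, far out in the given end, and join these by segments of poles.
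The turn made on joining a pole cancels the turn made on leaving it.
\end{proof}

\section{Complexes over the spine}
\label{Sec:Spines}

Let $X$ be the two-complex dual to $\calV$.
Its vertices, one-cells, and two-cells correspond to tetrahedra, faces, and edges.
It is locally finite and $N$ is a regular neighbourhood of it.
The link of the vertex dual to $t$ is a complete graph on four vertices, with a vertex for each face of $t$ and an edge for each edge of $t$.
The dual graph of each cusp link maps naturally to the one-skeleton $X^{(1)}$.

A \emph{complex over $X$} is a two-complex $U$ with a combinatorial map $U \to X$.
The \emph{degree} of a one-cell is the number of sides of two-cells glued to it.
We say that $U$ is \emph{near-immersed} if distinct sides glued to a common one-cell have distinct images.
It is \emph{immersed} if the map is injective on every vertex link.
Paths, loops, and distances are taken in the one-skeleton.

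A \emph{disk} (\emph{annular}) \emph{diagram} in $U$ is a finite connected complex in $S^2$, with one (two) complementary regions, together with a combinatorial map to $U$.
It is \emph{reduced} if this map is a near-immersion.
By van Kampen's lemma, a null-homotopic loop bounds a reduced disk diagram and two freely homotopic essential loops cobound a reduced annular diagram; see~\cite[Section~2]{McCammondWise02}.

\subsection{Curvature}

Suppose that $U$ is near-immersed.
Each corner of a two-cell inherits a number $\theta$ from Definition~\ref{Def:Angles}.
These sum to $2\pi$ about each two-cell.
For a vertex $u$ of valence $k$ we define
\[
\kappa(u) = 2\pi - k\pi + \sum \theta
\]
where the sum is over the corners at $u$.
For finite $U$, summing over the vertices gives the Gauss--Bonnet formula
\begin{equation}
\label{Eqn:GB}
\sum_u \kappa(u) = 2\pi \chi(U).
\end{equation}
The three angles at the edges of a face sum to $\pi$.
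Thus $\kappa(u) \leq 2\pi - k\pi/2$.

\begin{definition}
Suppose that $u$ lies over the tetrahedron $t$ and that the link of $u$ embeds.
An edge of $t$ is \emph{present} at $u$ if it is in the image of the link.
We call $u$
\begin{itemize}
\item \emph{solid} if all six edges are present,
\item \emph{triangular} if the edges present are the three at one vertex of $t$, and
\item \emph{exceptional} if $t$ is a fan and the absent edges are one or both of its minority edges.
\end{itemize}
Vertices of these three kinds are \emph{flat}; all other vertices of $U$ are \emph{bent}.
Solid and triangular vertices are \emph{regular}; all others are \emph{irregular}.
\end{definition}

\begin{lemma}
\label{Lem:Curvature}
Suppose that $u$ is not isolated and that all one-cells at $u$ have degree at least two.
Then $\kappa(u) = 0$ if $u$ is flat and $\kappa(u) \leq -\pi/4$ if $u$ is bent.
\end{lemma}

\begin{proof}
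If $k \geq 5$ then $u$ is bent and $\kappa(u) \leq -\pi/2$.
Suppose that $k \leq 4$.
The link immerses in a simple graph, so it is simple.
Any two of its vertices are adjacent or have a common neighbour, so it embeds.
Its image is a three-cycle, or is the complete graph less zero, one, or two disjoint edges.
In the first case $u$ is triangular and $\kappa(u) = 0$.
In the second, $-\kappa(u)$ is the sum of the angles at the absent edges.
\end{proof}

We call $U$ \emph{$n$--bent} if it is finite, connected, and near-immersed, and has at most $n$ bent vertices, each of valence at most $n$.

\begin{corollary}
\label{Cor:Bent}
Suppose that $U$ is finite, connected, and near-immersed.
Suppose that $n \geq 1$, that $\chi(U) \geq -n$, and that at most $n$ vertices meet one-cells of degree less than two.
Then $U$ is $17n$--bent.
\end{corollary}

\begin{proof}
The positive curvatures sum to at most $2\pi n$.
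By \eqref{Eqn:GB} the negative curvatures sum to at least $-4\pi n$.
So there are at most $n + 16n$ bent vertices, and all valences are at most $8n + 4$.
\end{proof}

\subsection{Folds and collapses}

A \emph{fold} identifies two oriented one-cells with the same initial vertex and the same image in $X$, or two two-cells with the same boundary and the same image.
A complex that admits no fold is immersed.
A fold reduces the number of cells.
It is surjective on fundamental groups, both of the complex and of its one-skeleton.

An \emph{elementary collapse} removes a one-cell of degree one with its two-cell, or a vertex of valence one with its one-cell.
We write $U \searrow Y$ if a finite sequence of these takes $U$ to $Y$.

\begin{lemma}
\label{Lem:Restrict}
Suppose that $U$ is finite and connected, that $U \searrow Y$, and that $B$ is a subcomplex of $U$.
Then $B$ collapses, without losing vertices, to the union of $B \cap Y$ and a graph.
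If also $U \searrow B$ and $Y \subset B$, then $B \searrow Y$.
\end{lemma}

\begin{proof}
Remove the two-cells of $B$ outside of $Y$ in the order used for $U$, each with the same one-cell as before.
In the second situation the result is connected and has the same Euler characteristic as $Y$.
So its quotient by $Y$ is a tree.
\end{proof}

\begin{lemma}
\label{Lem:Fold}
Suppose that $U$ is immersed and $B \subset U$ is a finite connected subcomplex.
Fix finitely many loops in $B$ that are null-homotopic in $U$.
Then the inclusion factors as $B \to Y \to U$, where $Y$ is finite, connected, and immersed, and where $\pi_1(B) \to \pi_1(Y)$ is surjective and kills the given loops.
\end{lemma}

\begin{proof}
Glue a disk diagram to $B$ along each loop and fold as far as possible.
Since $U$ is immersed, the map to $U$ factors through each fold.
\end{proof}

\begin{lemma}
\label{Lem:Aspherical}
A finite, simply connected, immersed complex collapses to any of its vertices.
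Every connected immersed complex is aspherical.
\end{lemma}

\begin{proof}
For the first statement, collapse two-cells for as long as possible.
If none remain then we have a tree.
If some remain then also remove vertices of valence one for as long as possible.
No one-cell now has degree one.
Each end of a one-cell of degree zero contributes $-\pi$ to the curvature.
So, by Lemma~\ref{Lem:Curvature}, all curvatures are non-positive.
As $\chi \geq 1$, this contradicts \eqref{Eqn:GB}.

For the second, Lemma~\ref{Lem:Fold} now shows that the inclusion of any finite connected subcomplex of the universal cover factors through a contractible complex.
\end{proof}

In particular, $X$ is aspherical and $\pi_1(X)$ is torsion-free.

\begin{lemma}
\label{Lem:Incompressible}
Cusp links are $\pi_1$--injective.
The cusp links of the universal cover $\cover{N}$ are planes, and $\cover{X}^{(1)}$ has one end.
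\end{lemma}

\begin{proof}
Suppose that some loop $\gamma$ in the dual graph of $P$ is essential in $P$ and bounds a disk diagram $D$ in $X$.
Choose the pair to minimise first the number of two-cells and then the length of $\gamma$.
Then $D$ is reduced, is not a point, and has no vertex of valence one.
So it contains a closed disk $D'$ meeting the rest of $D$ in at most one vertex.
Let $u$ be any other vertex of $\bdy D'$.
If there is only one corner at $u$, then its two-cell is dual to a vertex of the cusp triangle crossed by $\gamma$ at $u$.
Pushing $\gamma$ across that vertex of $P$ removes the two-cell from $D$, contrary to minimality.
So there are $m \geq 2$ corners and $\kappa(u) \leq \pi - m\pi/2 \leq 0$.
Thus at most one vertex of $D'$ has positive curvature, and that curvature is less than $2\pi$.
This contradicts \eqref{Eqn:GB}.

So $\cover{N}$ is contractible and its boundary consists of planes.
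By duality $H^1_c(\cover{N}) \cong H_2(\cover{N}, \bdy\cover{N}) \cong H_1(\bdy \cover{N}) = 0$.
Thus $\cover{N}$, and so $\cover{X}^{(1)}$, has one end.
\end{proof}

\section{Sheets}
\label{Sec:Sheets}

In this section $U$ is near-immersed.
We say that a cusp triangle is \emph{present} at $u$ if $u$ is a flat vertex over its tetrahedron and the three edges meeting the triangle are present at $u$.
Each side of the triangle then determines a one-cell at $u$, and so a neighbour of $u$.

\subsection{Following cusp links}

\begin{lemma}
\label{Lem:Spread}
Suppose that the cusp triangle $T$ is present at $u$.
\begin{enumerate}
\item
\label{Itm:Rung}
Suppose that $T'$ is adjacent to $T$ across a rung and that the corresponding neighbour $u'$ is flat.
Then $T'$ is present at $u'$.
\item
\label{Itm:Pole}
Suppose that $a$ is a vertex of $T$ and $\sigma$ is the corresponding two-cell at $u$.
Suppose that all vertices of $\sigma$ are flat.
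Then every toggle triangle $T'$ at $a$ is present at the corresponding vertex of $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (\ref{Itm:Rung}), the edges at the two ends of the rung are present at $u'$.
This suffices if $u'$ is regular.
If $u'$ is exceptional then one of the two is a minority edge.
So the third edge meeting $T'$ is not a minority edge, and it is present.

In (\ref{Itm:Pole}), let $r$ be the edge ending at $a$ and let $b$ be its other end.
The two faces with apex $a$ divide the corners of $\sigma$ into two \emph{$a$--halves}, each made of two blocks.
By (\ref{Itm:Rung}), in each $a$--half the triangles at $a$ are all present or all absent.
The same holds for $b$.
Suppose that $T'$ is absent; so $T$ and $T'$ are in different $a$--halves.
A flat vertex over a toggle is regular.
So at the corner corresponding to $T'$ the triangle at $b$ is present.

Let $\beta$ be the block of $T'$ and let $\beta'$ be the other block in the same $b$--half.
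These meet along a face with apex $a$, so $\beta'$ is in the $a$--half of $T$.
Thus the triangles at both $a$ and $b$ are present throughout $\beta'$.
So the one-cell between $\beta$ and $\beta'$ has degree three.
By Lemma~\ref{Lem:Blocks} its endpoint in $\beta$ lies over a toggle; hence this vertex is solid.
Now (\ref{Itm:Rung}) shows that $T'$ is present, a contradiction.
\end{proof}

\begin{lemma}
\label{Lem:Multiplicity}
Suppose that $U$ is $n$--bent and $P$ is a non-compact cusp link.
Then each triangle of $P$ is present at no more than $6n^2$ vertices.
If $P$ is a plane, then at most $3n^2$ of its ladders contain a triangle that is present somewhere in $U$.
\end{lemma}

\begin{proof}
Fix a triangle $T$.
We choose an infinite route in $P$ starting at $T$.
If the ladder of $T$ is a strip then we follow it in one direction.
If the ladders are annuli then we visit them in order.
We follow each until we share a vertex with a toggle triangle of the next, and then step about that vertex to the toggle triangle.
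This is possible by Lemma~\ref{Lem:Ladders}, and no rung or vertex is used for two steps.

Start at any vertex where $T$ is present.
By Lemma~\ref{Lem:Spread} we may lift the route, keeping its triangles present, until a step across a rung ends at a bent vertex or a step about a vertex uses a two-cell with a bent vertex.
This must happen because $U$ is finite.
In the first case record the oriented one-cell and the rung.
In the second record the two-cell and the vertex of $P$.
The bent vertices have at most $n^2$ incoming one-cells and $3n^2/2$ corners.
So there are at most $3n^2$ possible records of each kind.
A record determines the step of the route.
As links of flat vertices embed, it then determines the starting vertex.
This gives the first bound.
In a plane, distinct ladders give distinct records of the first kind.
\end{proof}

\subsection{Exceptional vertices}

Exceptional vertices are not counted by \eqref{Eqn:GB}, so we must control them separately.
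An \emph{arc} is a path in $U$ whose image runs, at most once, around the boundary of a two-cell of $X$.
The two-cell itself need not lift.

\begin{lemma}
\label{Lem:Arcs}
Every exceptional vertex is joined to a bent vertex by a concatenation of at most five arcs.
\end{lemma}

\begin{proof}
Call a vertex \emph{$k$--deep} if no concatenation of at most $k$ arcs joins it to a bent vertex.

\begin{claim}
\label{Clm:Deep}
Suppose that $u$ is $3$--deep and $T$ is present at $u$.
Then each triangle $T'$ adjacent to $T$ is present at the corresponding neighbour $u'$.
\end{claim}

\begin{proof}
This is clear if $u'$ is regular.
So, by Lemma~\ref{Lem:Spread}(\ref{Itm:Rung}), we may assume that $T'$ is a fan triangle meeting $T$ along a pole.
Follow the ladder of $T' = T'_0$ through $T'_1, T'_2, \ldots$ to the first toggle triangle $T'_k$.
For $j < k$ we inductively find a one-cell from $u_j$ to $u'_j$, lying over the pole edge of $T'_j$, so that
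\begin{itemize}
\item the triangle across the pole from $T'_j$ is present at $u_j$ and
\item $u'_0, \ldots, u'_j$ is an arc lying over $T'_0, \ldots, T'_j$.
\end{itemize}
We begin with $u_0 = u$ and $u'_0 = u'$.
Given the one-cell at stage $j$, let $\sigma$ be the two-cell along it corresponding to the vertex of the pole shared by $T'_j$ and $T'_{j+1}$.
Every vertex of $\sigma$ is within three arcs of $u$, so is flat.
Let $u'_{j+1}$ be the vertex following $u_j, u'_j$ around $\sigma$.
If $j + 1 < k$ then the next step around $\sigma$ crosses the pole edge of $T'_{j+1}$.
Let $u_{j+1}$ be the resulting vertex.
Its triangle is present by Lemma~\ref{Lem:Spread}(\ref{Itm:Rung}), applied along the rest of $\bdy \sigma$.
If $j + 1 = k$ then $T'_k$ is present at $u'_k$ by Lemma~\ref{Lem:Spread}(\ref{Itm:Pole}).
Returning along the ladder, we find that $T'$ is present at $u'$.
\end{proof}

In particular, all neighbours of a $3$--deep solid vertex are solid.

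Suppose that $u$ is $4$--deep and exceptional, with one minority edge $m$ present.
Follow the two-cell dual to $m$ from $u$ to the toggle at the end of the block.
Each time we leave an exceptional vertex we do so along a one-cell of degree three.
So the next vertex is solid, or is exceptional with $m$ as a minority edge.
Thus we find a $3$--deep solid vertex with an exceptional neighbour, a contradiction.

Suppose finally that $u$ is $5$--deep, with both minority edges absent.
Such a vertex has valence four.
So we may walk about one minority edge $m$ for as long as we meet vertices of this kind.
By the end of the block we reach a vertex $w$ of another kind.
It is $4$--deep, so it is not exceptional by the previous paragraph.
It is not solid, since $m$ is absent.
Thus $w$ is triangular.
By Claim~\ref{Clm:Deep} some triangle is present at the vertex before $w$.
But every triangle of a fan meets a minority edge, a contradiction.
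\end{proof}

\begin{remark}
\label{Rem:Arcs}
Only finitely many concatenations of five arcs begin at a given vertex of $X$.
So if the bent vertices of a family of complexes lie over a fixed finite set, then so do the irregular vertices.
Also, given $n$ and a finite set of vertices of $X$, there is a bound on the number of irregular vertices over this set in any $n$--bent complex.
\end{remark}

\subsection{Limits}

A \emph{sheet} of $U$ is a component of the subgraph of $U^{(1)}$ spanned by the regular vertices.
One-cells at solid vertices have degree three, while those at triangular vertices have degree two.
So each sheet is either solid or triangular.
The \emph{target} of a solid sheet is $X^{(1)}$.
A triangular sheet maps to the dual graph of a cusp link, which is its target.

\begin{lemma}
\label{Lem:Sheets}
Suppose that $U$ is connected and locally finite, with finitely many bent vertices.
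Then it has finitely many irregular vertices and finitely many sheets.
If a sheet and its target are both infinite, then the image of the sheet contains a neighbourhood of an end of the target.
\end{lemma}

\begin{proof}
The first statement follows from Lemma~\ref{Lem:Arcs}.
The map from a sheet to its target is locally injective, and is locally bijective outside of a finite set $S$.
So if one fibre is infinite then all are.
If not, then the image is infinite.
It therefore meets, and so covers, an infinite component of the complement of the image of $S$.
\end{proof}

Suppose that $(U_i)$ is a sequence of $n$--bent complexes, with vertices $v_i$ lying over a single vertex of $X$.
For each radius there are only finitely many possibilities for the ball about $v_i$, together with the cells meeting it and the map to $X$.
After passing to a subsequence, each of these balls is eventually constant.
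Their union is a \emph{limit} $U_\infty$.
It is connected, locally finite, and near-immersed, with at most $n$ bent vertices.
Each finite part of $U_\infty$ occurs, with the same links, in $U_i$ for all large $i$.
Thus Lemma~\ref{Lem:Multiplicity} also holds for $U_\infty$.

\section{The tether lemma}
\label{Sec:Tether}

\subsection{Diagrams}

\begin{lemma}
\label{Lem:Diagrams}
Suppose that $\pi_1(X)$ is trivial or infinite cyclic.
Fix a loop, or a pair of essential loops, in $X$.
Then there is a bound on the number of cells in a reduced disk, or annular, diagram with this boundary.
\end{lemma}

\begin{proof}
Suppose that $(D_i)$ is a sequence of such diagrams whose sizes tend to infinity.
By Corollary~\ref{Cor:Bent} they are all $n$--bent for some $n$.
Take a limit $D_\infty$ based on the first boundary loop.
It is infinite.
By planarity it has no solid vertices.

Suppose that $\Omega$ is an infinite sheet, lying over the cusp link $P$.
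By Lemma~\ref{Lem:Incompressible}, $P$ is not a torus.
By Lemmas~\ref{Lem:Multiplicity} and~\ref{Lem:Sheets}, $P$ is not a plane, and the fibres of $\Omega$ are finite.
So $P$ is an annulus and, outside of a compact subannulus, the triangles dual to the vertices of $\Omega$ form a finite cover of each end that they meet.
Thus $D_\infty$ is the union of a compact connected piece $Q$ and a non-empty finite collection of half-open annuli, each covering an end of a cusp link.
By Lemma~\ref{Lem:Ladders}(\ref{Itm:Turning}) we may arrange that the frontier curves of $Q$ have zero turning.
All irregular vertices of $D_\infty$, and so all boundary loops appearing in $D_\infty$, lie in $Q$.

For large $i$ we regard $Q$ as a subset of $D_i$.
Its frontier curves are essential in $X$, by Lemma~\ref{Lem:Incompressible}.
So $D_i$ is annular, and each frontier curve separates its two boundary loops.
It follows that $Q$ contains just one boundary loop and has just one frontier curve.
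In particular, the distance between the boundary loops tends to infinity.
Repeat the argument at the second boundary loop, passing to a further subsequence, to get a piece $Q'$.
For large $i$ the pieces $Q$ and $Q'$ are disjoint, and the rest of $D_i$ is an annulus $A_i$.

The annulus $A_i$ is tiled by polygons dual to its vertices, with angles $\theta$.
The angle excess of the polygon dual to $u$ is $\kappa(u)$.
The angles sum to $2\pi$ at each interior vertex of the tiling, and the boundary has zero turning.
So by the Gauss--Bonnet formula for surfaces the curvatures in $A_i$ sum to zero.
By Lemma~\ref{Lem:Curvature}, all vertices in $A_i$ are flat.

Thus the bent vertices of $D_i$ lie in $Q \cup Q'$.
By Remark~\ref{Rem:Arcs}, the irregular vertices of all of the $D_i$ lie over one finite set of tetrahedra.
Choose a connected neighbourhood of an end of $P$ which is covered by $\Omega$ and avoids these tetrahedra.
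For large $i$, one of its triangles is present at a triangular vertex of $D_i$.
The sheet of $D_i$ containing this vertex then covers the whole neighbourhood.
This is absurd, as $D_i$ is finite.
\end{proof}

\subsection{Bases}

From here to the end of Section~\ref{Sec:Generation} we assume that $\calV$ is infinite and that $G = \pi_1(X)$ is finitely generated.
Scott~\cite{Scott73} proved that finitely generated three-manifold groups are finitely presented.
As $X$ is aspherical, it follows that $H_2(X; \ZZ/2)$ is finite.
Since $N$ is connected and non-compact, its boundary tori are independent in this group.
So there are finitely many of them.
Thus some cusp link is non-compact.

\begin{definition}
A \emph{base} is a finite connected subcomplex $K \subset X$ so that $\pi_1(K) \to G$ is surjective and every mod two two-cycle of $X$ lies in $K$.
A \emph{$K$--complex} is a finite connected complex $U$ over $X$, with a chosen lift of $K$, so that $\pi_1(U) \to G$ is an isomorphism.
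We identify $K$ with its chosen lift.
\end{definition}

Every finite subcomplex of $X$ lies in a base.

\begin{corollary}
\label{Cor:Diagrams}
Suppose that $K$ is a base and $\gamma$ is a loop in $X$.
There is a constant $c$ with the following property.
Suppose that $U$ is a near-immersed $K$--complex and $\delta$ is a loop in $U$ with image $\gamma$.
If $\gamma$ is null-homotopic then $\delta$ bounds a disk diagram in $U$ with at most $c$ cells.
If $\gamma$ is essential then $\delta$ and some loop in $K$ cobound an annular diagram in $U$ with at most $c$ cells.
\end{corollary}

\begin{proof}
In the first case, a reduced diagram for $\delta$ in $U$ gives a reduced diagram for a fixed lift of $\gamma$ to $\cover{X}$.
Apply Lemma~\ref{Lem:Diagrams} there.

In the second case fix a loop $\gamma'$ in $K$ freely homotopic to $\gamma$.
Let $X_\gamma$ be the cover of $X$ with group $\langle \gamma \rangle$.
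Fix freely homotopic closed lifts of $\gamma$ and $\gamma'$ to $X_\gamma$.
Let $U_\gamma \to U$ be the pullback of this cover.
Then $U_\gamma \to X_\gamma$ is a near-immersion and an isomorphism on fundamental groups.
So the resulting lifts of $\delta$ and $\gamma'$ cobound a reduced annular diagram in $U_\gamma$.
Apply Lemma~\ref{Lem:Diagrams} in $X_\gamma$ and project to $U$.
\end{proof}

\subsection{Statement and proof}

\begin{lemma}[Tether lemma]
\label{Lem:Tether}
Suppose that $K$ is a base.
There is a constant $R$ with the following property.
Suppose that $U$ is an aspherical, near-immersed $K$--complex in which at most two one-cells outside of $K$ have degree less than two.
Then every vertex of $U$ whose image lies in $K$ is within distance $R$, in $U$, of the chosen lift of $K$.
\end{lemma}

\begin{proof}
Suppose not.
Then there are such complexes $U_i$ with vertices $v_i$, all over a single vertex of $K$, whose distances from $K$ tend to infinity.
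Each map $U_i \to X$ is a homotopy equivalence, so $\chi(U_i)$ is constant.
By Corollary~\ref{Cor:Bent} the $U_i$ are all $n$--bent for some $n$.
Let $U_\infty$ be a limit based at the $v_i$.
It is infinite, so it has an infinite sheet $\Omega$.

By Corollary~\ref{Cor:Diagrams}, a loop of $U_\infty$ with essential image would lie at bounded distance from $K$ in every $U_i$ containing it.
So there is no such loop, and $U_\infty$ lifts to $\cover{X}$.

\begin{case*}
Suppose that $\Omega$ is solid, or is triangular over a non-compact cusp link of $N$.
\end{case*}

\noindent
If $\Omega$ is triangular, let $P$ be its cusp link and let $\cover{P}$ be the cusp link of $\cover{N}$ to which it lifts.
If $\Omega$ is solid, let $P$ be any non-compact cusp link and let $\cover{P}$ be any cusp link of $\cover{N}$ above it.
By Lemma~\ref{Lem:Incompressible}, both $\cover{P}$ and $\cover{X}^{(1)}$ have one end.
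So by Lemma~\ref{Lem:Sheets}, applied over $\cover{X}$, all but finitely many triangles of $\cover{P}$ are present in $U_\infty$.
If $P$ is a plane then infinitely many of its ladders contain such triangles.
If $P$ is an annulus then each of its triangles is present at infinitely many vertices.
Both contradict Lemma~\ref{Lem:Multiplicity}.

\begin{case*}
Suppose that $\Omega$ is triangular over a torus $P$.
\end{case*}

\noindent
We work with mod two chains; ``bounded'' means having a number of cells bounded independently of $i$.
Fix a vertex of $\Omega$ and let $\Omega_i$ be the sheet of $U_i$ containing it.
Let $F_i$ be the sum of the two-cells having all of their vertices in $\Omega_i$.
Since $\Omega$ is infinite and $U_\infty$ has finitely many irregular vertices, the size of $F_i$ tends to infinity.

A one-cell of $\bdy F_i$ has degree two.
So it lies on a two-cell not in $F_i$.
This two-cell is dual to a vertex of $P$ and has an irregular vertex.
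As $P$ is compact, Remark~\ref{Rem:Arcs} shows that $\bdy F_i$ is bounded; also it lies over a fixed finite graph.
By Corollary~\ref{Cor:Diagrams} it is homologous, by a bounded chain, to a one-cycle $z_i$ in $K$.
Passing to a subsequence, $z_i = z$ is constant.

Choose a loop in $K$ whose chain is $z$.
Since $z$ bounds in $X$, this loop is a product of squares in $G$.
Appending squares of loops in $K$, we obtain a loop in $K$ that has the same chain and is null-homotopic in $X$.
By Corollary~\ref{Cor:Diagrams} again, $z$ is the boundary of a bounded chain in $U_i$.
Thus $F_i$ differs from a two-cycle of $U_i$ by a bounded chain.
But $U_i \to X$ is injective on second homology and $K$ is a base.
So every two-cycle of $U_i$ lies in $K$.
Thus $F_i$ is bounded, a contradiction.
\end{proof}

\section{Finite generation}
\label{Sec:Generation}

Fix a finite set $Z$ of two-cells of $X$.
For a complex $U$ over $X$, let $U^\circ$ be the result of deleting the interiors of all two-cells over $Z$.
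In this section we prove that $\pi_1(X^\circ)$ is finitely generated.
All bases are assumed to contain $Z$.

\subsection{Tight complexes}

Fix a base $K$.
A \emph{core} is an immersed $K$--complex; it need not embed in $X$.
A finite connected complex containing $K$ is \emph{tight} if every one-cell outside of $K$ has degree at least two.
Maps and lifts are required to be the identity on $K$, and collapses are required to keep $K$.

\begin{lemma}
\label{Lem:Tight}
We have the following.
\begin{enumerate}
\item
\label{Itm:Lift}
Every finite connected subcomplex of $X$ containing $K$ lifts to a core.
\item
\label{Itm:Collapse}
Every core collapses to a tight core.
The image in $X$ of a tight core is tight.
\item
\label{Itm:Survive}
If $U \searrow Y$ then $Y$ contains every tight subcomplex of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $G$ is finitely presented, (\ref{Itm:Lift}) follows from Lemma~\ref{Lem:Fold}.

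For (\ref{Itm:Collapse}), collapse as far as possible.
Suppose that a one-cell $f$ outside of $K$ has degree zero.
Since $K$ carries the fundamental group, $f$ separates and the side not containing $K$ is simply connected.
By Lemma~\ref{Lem:Aspherical} we may collapse this side, and then $f$, a contradiction.
So the result is tight.
Its image is tight because immersions do not decrease degrees.

For (\ref{Itm:Survive}), note that no elementary collapse can be the first to remove a cell of a tight subcomplex.
\end{proof}

\begin{definition}
Let $X_K$ be the union of all tight subcomplexes of $X$.
\end{definition}

A finite union of tight subcomplexes is tight.
By Lemma~\ref{Lem:Tight}, each tight subcomplex lifts to a tight core, and this core maps into $X_K$.
It follows that $\pi_1(X_K) \to G$ is an isomorphism.

\subsection{Folding}

\begin{proposition}
\label{Prop:Reduction}
The group $\pi_1(X_K^\circ)$ is finitely generated.
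\end{proposition}

\begin{proof}
Let $R$ be given by the tether lemma.
Let $d$ be the largest perimeter of a two-cell of $X$ having a vertex within distance $R$ of $K$.
Choose a tight subcomplex $C \subset X_K$ containing every path in $X_K$ that starts in $K$ and has length at most $R + d$.
Lift $C$ to a tight core $W_0$.
Let $H$ be the image of $\pi_1(W_0^\circ)$ in $\pi_1(X_K^\circ)$.
We will show that $H$ is the whole group.

Suppose that $W$ is a $K$--complex mapping into $X_K$.
Call $W$ \emph{good} if it contains a lift of $C$ and collapses to a subcomplex $Y$ so that $\pi_1(Y^\circ)$ maps into $H$.
Thus $W_0$ is good.

\begin{claim}
\label{Clm:Good}
Suppose that $W$ is good and is not immersed.
Then some non-empty sequence of folds takes $W$ to a good complex.
\end{claim}

\begin{proof}
Folds preserve the properties of being a $K$--complex and of containing a lift of $C$.
Also, suppose that $W \searrow U$ and that some folds take $U$ to $U'$.
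Then the same folds take $W$ to a complex that collapses to $U'$.
In particular, we are done if $W$ collapses to a non-immersed complex $U$ with $\pi_1(U^\circ)$ mapping into $H$.

So we may assume that $Y$ is immersed.
By Lemma~\ref{Lem:Tight} we may also assume that $Y$ is a tight core, and it contains $C$.
Among all non-immersed subcomplexes $U$ with
\[
W \searrow U \searrow Y
\]
choose a minimal one.
Let $U \searrow U^-$ be the first step of a collapse to $Y$.
By minimality $U^-$ is immersed.
This step removes a one-cell $e$, together with either a vertex or a two-cell $\sigma$.
No other two-cell has the same boundary as $\sigma$.
So $U$ admits a fold between $e$ and another one-cell $e'$.

No one-cell of $U$ outside of $K \cup e \cup e'$ has degree one.
For such a one-cell does not lie in the tight complex $Y$.
By Lemma~\ref{Lem:Restrict}, collapsing it would contradict the minimality of $U$.
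There are now three cases.

\begin{case*}
Suppose that $U$ is not near-immersed.
\end{case*}

\noindent
Then $\sigma$ exists, and agrees along one side with a two-cell $\sigma'$ of $U^-$ having the same image.
Since $U^-$ is immersed, their boundaries agree everywhere except at $e$.
Fold $e$ with the remaining side of $\sigma'$, and then fold $\sigma$ with $\sigma'$.
This takes $U$ to $U^-$, which collapses to $Y$.
So it takes $W$ to a good complex.

\begin{case*}
Suppose that a one-cell $f$ outside of $K \cup e \cup e'$ has degree zero.
\end{case*}

\noindent
Since $K$ carries $\pi_1(U)$, the one-cell $f$ separates $U$ into a piece $U_1$ containing $Y$ and a simply connected piece $A$.
By Lemma~\ref{Lem:Restrict}, $A$ collapses to a tree, and so $U \searrow U_1 \searrow Y$.
By minimality $U_1$ is immersed.
As $e$ and $e'$ share a vertex, both lie in $A$.
Fold $A$ as far as possible.
By Lemma~\ref{Lem:Aspherical} the result collapses to the endpoint of $f$.
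So these folds take $W$ to a complex that still collapses to $Y$.

\begin{case*}
Suppose that neither of the above holds.
\end{case*}

\noindent
Since $U \searrow Y$, the complex $U$ is aspherical.
So the tether lemma applies to $U$.
Suppose that $\tau$ is a two-cell of $U$ over $Z$ and that $v$ is a vertex of $\tau$.
A shortest path from $K$ to $v$ has length at most $R$.
If it crosses $e$, then $\sigma$ exists and we replace $e$ by the rest of $\bdy \sigma$.
This gives a path in $U^-$ of length at most $R + d$.
Its image lies in $C$.
As $U^-$ is immersed, the path itself lies in the lift of $C$.
So $v$ lies in the chosen lift of $K$.

Some side of $\tau$ is glued to a one-cell other than $e$.
Since $U^-$ is immersed, this one-cell also lies in $K$.
Since $U$ is near-immersed, so does $\tau$.
Thus the collapse $U \searrow Y$ removes no two-cell over $Z$.
So $U^\circ \searrow Y^\circ$, and $\pi_1(U^\circ)$ maps into $H$.
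As noted above, this proves the claim.
\end{proof}

We now build a sequence of good cores $W_0 \to W_1 \to \cdots$.
At each vertex $w$ of $W_j$, attach a new one-cell for every end of a one-cell of $X_K$ at the image of $w$.
Also attach a new polygon for every corner of $X_K$ there.
Each new piece is attached only at $w$.
The result collapses to $W_j$, so it is good.
Apply Claim~\ref{Clm:Good} repeatedly.
As folds reduce the number of cells, we arrive at a good core $W_{j+1}$.

The direct limit of the $W_j$ is connected, and its map to $X_K$ is bijective on links.
So this map is a covering.
Since $K$ lifts, it is an isomorphism.
Thus any tight subcomplex $B \subset X_K$, being finite, lifts to some $W_j$.
By Lemma~\ref{Lem:Tight}(\ref{Itm:Survive}) and the goodness of $W_j$, the group $\pi_1(B^\circ)$ maps into $H$.
Such subcomplexes exhaust $X_K$, so $H = \pi_1(X_K^\circ)$.
\end{proof}

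\subsection{Changing the base}

\begin{proposition}
\label{Prop:Change}
Suppose that $K \subset L$ are bases.
Then $X_K \subset X_L$, and $\pi_1(X_K^\circ) \to \pi_1(X_L^\circ)$ is surjective.
\end{proposition}

\begin{proof}
If $B$ is tight for $K$ then $B \cup L$ is tight for $L$.
This gives the inclusion.
In the rest of the proof, tightness and cores refer to $K$.
Set $\Gamma = \pi_1(X_L^\circ)$ and let $H < \Gamma$ be the image of $\pi_1(X_K^\circ)$.
Both are finitely generated, by Proposition~\ref{Prop:Reduction}.
Since $\Gamma$ is the fundamental group of a regular neighbourhood in $M$, it is finitely presented~\cite{Scott73}.

Exhaust $X_L$ by finite connected subcomplexes $B_j$.
Adding cells of $X_K$, we arrange that each $A_j = B_j \cap X_K$ is tight.
Lift $B_j$ to a core and collapse this to a tight core $Y$.
By Lemma~\ref{Lem:Tight}, $Y$ contains $A_j$ and maps into $X_K$.
So $B_j \cap Y = A_j$.
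By Lemma~\ref{Lem:Restrict}, $B_j$ collapses to the union of $A_j$ and a graph.
Since $Z$ lies in $A_j$, we deduce that $\pi_1(A_j^\circ)$ is a free factor of $\pi_1(B_j^\circ)$.

The finitely presented group $\Gamma$ is the direct limit of the $\pi_1(B_j^\circ)$.
So for large $j$ the map $\pi_1(B_j^\circ) \to \Gamma$ has a section $s$.
Since $H$ is finitely generated, after increasing $j$ we have $s(H) \subset \pi_1(A_j^\circ)$.
As $\pi_1(A_j^\circ)$ maps into $H$, we obtain
\[
s(\Gamma) \cap \pi_1(A_j^\circ) = s(H).
\]
By the Kurosh subgroup theorem, $\Gamma = H * J$ for some subgroup $J$.
The boundaries of the cells of $Z$ are conjugate into $H$.
So the retraction $\Gamma \to J$ killing $H$ factors through $\pi_1(X_L) = G$.
But $H$ surjects $G$.
Thus $J$ is trivial.
\end{proof}

Every loop in $X^\circ$ lies in some base containing $K$.
So Propositions~\ref{Prop:Reduction} and~\ref{Prop:Change} give the following.

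\begin{corollary}
\label{Cor:Generated}
The group $\pi_1(X^\circ)$ is finitely generated. \qed
\end{corollary}

\section{Tameness}
\label{Sec:Tame}

We now drop our standing assumptions.

\subsection{Ends}

We use Tucker's criterion~\cite{Tucker74}.
Suppose that $M$ is a connected, open, irreducible three-manifold with no two-sided projective plane.
Suppose that, for every compact polyhedron $C \subset M$, each component of $M - C$ has finitely generated fundamental group.
Then $M$ is tame.

\begin{theorem}
\label{Thm:Tame}
Suppose that $M$ is a connected three-manifold with a locally veering triangulation, finite or infinite.
Suppose that $\pi_1(M)$ is finitely generated.
Then $M$ is tame.
So is the complement in $M$ of any finite set of edges.
\end{theorem}

\begin{proof}
For a finite triangulation this follows by truncating.
So suppose that the triangulation is infinite.
Let $E$ be the union of finitely many (perhaps no) edges.

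Suppose first that $M$ is oriented.
Then $M - E$ is homotopy equivalent to $X$ less the dual two-cells.
By Lemma~\ref{Lem:Aspherical} it is aspherical.
Suppose that $C \subset M - E$ is a compact polyhedron.
Choose a finite union $S \subset N$ of truncated tetrahedra containing $C$ and $E$ in its relative interior.
Let $Z$ be the set of two-cells dual to the edges of these tetrahedra.
Let $X' \subset X$ consist of the cells having no vertex dual to a tetrahedron of $S$.
Then $N - S$ is homotopy equivalent to $X'$.
Also, $X^\circ$ is the union of $X'$ and a finite graph.
So $X'$ has finitely many components, and their fundamental groups are free factors of $\pi_1(X^\circ)$.
By Corollary~\ref{Cor:Generated} these are finitely generated.

Let $O$ be an open regular neighbourhood of $S$ in $N$, and let $\bar{E}$ be the closure of $E$ in $N$.
Then $N - (C \cup \bar{E})$ is the union of $N - S$ and $O - (C \cup \bar{E})$.
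The second set, and the intersection $O - S$, have the homotopy types of finite complexes.
By van Kampen's theorem, each component of $N - (C \cup \bar{E})$ has finitely generated fundamental group.
The same therefore holds for its interior $M - (C \cup E)$.

If $M$ is not orientable then we apply the above to its orientation double cover.
Both asphericity and finite generation descend.
In either case $M - E$ is aspherical.
So it contains no two-sided projective plane and, by the Poincar\'e conjecture~\cite{MorganTian07}, it is irreducible.
Tucker's criterion now applies.
\end{proof}

\subsection{Hyperbolic structures}

We use Thurston's hyperbolisation theorem in the following form~\cite[Theorem~2.3]{Thurston82}.
Suppose that $\bar{M}$ is compact, orientable, and irreducible, with non-empty boundary.
Suppose that every $\ZZ^2$ subgroup of $\pi_1(\bar{M})$ is conjugate into the group of a boundary torus, and that $\bar{M}$ is not the twisted interval bundle over the Klein bottle.
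Then the interior of $\bar{M}$ has a complete hyperbolic metric.

\begin{theorem}
\label{Thm:Hyperbolic}
Suppose that $M$ is a connected, oriented three-manifold with a veering triangulation.
Suppose that $\pi_1(M)$ is finitely generated.
Then $M$ admits a complete hyperbolic metric.
\end{theorem}

\begin{proof}
A finite veering triangulation has a strict angle structure~\cite[Theorem~1.5]{HRST11}, so its realisation is hyperbolic~\cite[Corollary~4.6]{Lackenby00}.
Suppose that the triangulation is infinite.
By Theorem~\ref{Thm:Tame} and its proof, $M$ is the interior of a compact irreducible manifold $\bar{M}$.

Suppose that $J < \pi_1(M)$ is isomorphic to $\ZZ^2$.
We show that it is peripheral; compare~\cite{BJK, BFM}.
Lemma~\ref{Lem:Fold}, applied in the corresponding cover of $X$, gives a finite immersed complex $Y$ with $\pi_1(Y)$ mapping isomorphically to $J$.
Collapse $Y$ as far as possible.
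Since $J$ is freely indecomposable and not cyclic, a one-cell of degree zero would cut off a simply connected piece.
This is ruled out by Lemma~\ref{Lem:Aspherical}, which also gives $\chi(Y) = 0$.
By Lemma~\ref{Lem:Curvature} and \eqref{Eqn:GB} there are no bent vertices.
By Lemma~\ref{Lem:Arcs}, $Y^{(1)}$ is a single sheet, so it covers its target.
As $X$ is infinite, the target is the dual graph of a torus $P$.
So $J$ is conjugate into $\pi_1(P)$.

The torus $P$ gives a product neighbourhood of an end of $M$, and so a boundary torus of $\bar{M}$ carrying $J$.
The complement of this neighbourhood is non-compact, because the triangulation is infinite.
Thus, if any such $J$ exists, then $M$ has at least two ends.
So $\bar{M}$ is not the twisted interval bundle over the Klein bottle, and Thurston's theorem applies.
\end{proof}

\subsection{Loom spaces}

\begin{theorem}
\label{Thm:Loom}
Suppose that $\calL$ is a loom space.
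Suppose that $G < \Aut(\calL)$ is finitely generated and torsion-free.
Then $|\veer(\calL)|/G$ is a tame three-manifold.
If $G$ preserves the orientation of $|\veer(\calL)|$, then there is a homeomorphism $|\veer(\calL)| \to \HH^3$ conjugating $G$ to a discrete group of isometries.
\end{theorem}

\begin{proof}
By~\cite[Sections~5 and~6]{SS24}, the triangulation $\veer(\calL)$ is locally veering, its realisation is simply connected, and $\Aut(\calL)$ acts by taut automorphisms.
The action is faithful~\cite[Theorem~11.39]{FSS}.
An automorphism fixing a tetrahedron pointwise is the identity, and each cell lies in finitely many tetrahedra.
So stabilisers of cells are finite, and in $G$ they are trivial.
Thus $M = |\veer(\calL)|/G$ is a manifold with a locally veering triangulation and with fundamental group $G$.
It is tame by Theorem~\ref{Thm:Tame}.
If it is orientable then Theorem~\ref{Thm:Hyperbolic} gives a complete hyperbolic metric.
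The developing map is the desired homeomorphism.
\end{proof}

\begin{remark}
The automorphisms preserving both foliations, and their orientations, form a subgroup of index at most eight in $\Aut(\calL)$.
This subgroup preserves the orientation of $|\veer(\calL)|$~\cite[Section~5.3]{SS24}.
It is torsion-free, since it acts freely on a copy of $\RR^3$~\cite{BFM}.
So both conclusions of Theorem~\ref{Thm:Loom} hold for a subgroup of index at most eight in any finitely generated group of loom automorphisms.
For infinitely generated groups tameness is impossible, and our methods do not decide hyperbolicity.
\end{remark}

\end{document}
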